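\documentclass[11pt,fleqn]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\Api}{\mathcal{A}_{\pi}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\rul}[1]{\xmapsto{#1}}
\newcommand{\bb}{\mathrel{\underline{\leftrightarrow}_{b}}}
\newcommand{\bbd}{\mathrel{\underline{\leftrightarrow}_{b}^{\Delta}}}
\newcommand{\out}[1]{\overline{#1}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\pit}{\pi^{\mathrm{t}}}
\newcommand{\fn}{\mathsf{fn}}
\newcommand{\bn}{\mathsf{bn}}
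\newcommand{\nm}{\mathsf{n}}
\newcommand{\an}{\mathsf{an}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\go}{\mathsf{go}\,}
\newcommand{\St}{\mathit{St}}
\newcommand{\Main}{\mathit{Main}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}

\begin{document}

\title[The $\pi$-Calculus and Orbit-Finite Executability]{The Exact Expressiveness of the $\pi$-Calculus and the Limits of its Orbit-Finite Executability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luttik and Yang showed that the $\pi$-calculus simulates every finite reactive Turing machine and is simulated, up to branching bisimilarity, by orbit-finite ones. We replace these two bounds by exact characterisations. Up to branching bisimilarity, the $\pi$-calculus specifies precisely the behaviours of recursively enumerable symbolic specifications that detect equality of names only through a commuting output and input. With match and mismatch, it specifies precisely the behaviours of receptive orbit-finite machines that obey a simple discipline on names. Up to divergence-preserving branching bisimilarity, the calculus and the machines are incomparable, already over three visible actions. This answers an open problem of Luttik and Yang in the negative, and settles both halves of their conjecture on infinite summations. For terms with polynomial branching, we determine exactly when a divergence-preserving simulation exists.
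\end{abstract}

\maketitle

\section{Introduction}

Baeten, Luttik and van Tilburg \cite{BLvT13} introduced the reactive Turing machine (RTM), a Turing machine whose steps are labelled with actions, as a yardstick for interactive behaviour. A transition system counts as executable when it is equivalent to that of an RTM. One can then ask of a process calculus whether all its behaviours are executable, and whether it specifies all executable behaviours. Both answers depend on the equivalence. We work with branching bisimilarity, $\bb$, and its divergence-preserving refinement, $\bbd$.

For the $\pi$-calculus these questions were studied by Luttik and Yang \cite{LY15,LY16,LY21}. They proved that every finite RTM is simulated by a $\pi$-term up to $\bbd$, and that unbounded branching rules out the converse \cite{LY15}. To accommodate the infinite supply of names they turned to \emph{orbit-finite} RTMs, whose behaviours up to $\bb$ they identified with the effective transition systems with atoms \cite{LY16}. They showed that such machines simulate every $\pi$-term up to $\bb$ \cite{LY21}. These results place the calculus between two classes of machines, without locating it. The article \cite{LY21} ends with an open problem and a conjecture. The problem is whether every $\pi$-term is orbit-finitely executable up to $\bbd$. The conjecture is that, to simulate orbit-finite RTMs in the $\pi$-calculus, infinite summations are needed up to $\bbd$ but not up to $\bb$.

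Our first contribution is an exact description, up to $\bb$, of the calculus of \cite{LY21}, which has neither match nor mismatch. Its behaviours are those of recursively enumerable systems of symbolic rules, in which certain commuting squares of an output and an input are marked as able to communicate (Theorem~\ref{thm:pi}). In particular, recursively enumerable sums of prefixes, and recursively enumerable families of recursive definitions by such sums, can be eliminated.

Our second contribution is a converse of the executability theorem of \cite{LY21}. A transition system is specifiable with match and mismatch up to $\bb$ if, and only if, it is \emph{hygienic} and is simulated by a \emph{receptive} orbit-finite RTM (Theorem~\ref{thm:machines}). Hygiene says that a process uses only names it knows and extrudes only names it does not know. Receptiveness says that a machine willing to input one name on a channel is willing to input any name there. So the second half of the conjecture fails as stated, and the theorem says exactly what survives of it. Match and mismatch cannot be omitted. Less obviously, receptiveness cannot be weakened to the corresponding property of the behaviour (Proposition~\ref{prop:receptive}).

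Our third contribution concerns divergence. The open problem has a negative answer: $!x(y).\out{y}y.\nil$ is a counterexample (Corollary~\ref{cor:open}). The obstacle is that the actions a machine offers at one moment can depend on only boundedly many names. For terms with polynomial branching this is the only obstacle (Theorem~\ref{thm:iff}). In general it is not: the calculus and the machines are incomparable up to $\bbd$ even over three visible actions (Theorem~\ref{thm:incomparable}). This also proves the first half of the conjecture.

For processes without name passing, definability of all recursively enumerable transition systems goes back to de Simone \cite{dS85}; see also \cite{Vaa93,BP01,BLvT13}. We borrow from \cite{BBK87,Phi93,BLvT13,LY21} the technique of enumerating transitions inside a cycle of silent steps. Our specifications resemble the symbolic transition graphs of \cite{HL95}. Hygiene and receptiveness adapt axioms that Cattani and Sewell \cite{CS00} impose on name-passing transition systems, and active names come from \cite{MP95}. We know of no earlier proof that conditions of this kind suffice for definability by a finite term.

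Section~\ref{sec:prelims} fixes the definitions. Sections~\ref{sec:spec}, \ref{sec:machines} and~\ref{sec:div} treat the three contributions in turn, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelims}

\subsection{Transition Systems and Behavioural Equivalence}

Let $\N$ be a countably infinite, effectively enumerated set of \emph{names}. All transition systems have an initial state and labels in
\[
  \Api=\{\tau\}\cup\{xy,\ \out{x}y,\ \out{x}(y)\mid x,y\in\N\}.
\]
The visible labels are inputs, free outputs and bound outputs, with \emph{subject} $x$ and \emph{object} $y$. The set of names in $\alpha$ is $\nm(\alpha)$, and $\bn(\alpha)$ contains the object if $\alpha$ is a bound output and is empty otherwise. We write $\Rightarrow$ for the reflexive-transitive closure of $\step{\tau}$. We write $s\step{(\alpha)}t$ if $s\step{\alpha}t$, or $\alpha=\tau$ and $s=t$. The \emph{ready set} of a state is the set of labels of its outgoing transitions. A state is \emph{stable} if it has no $\tau$-transition.

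\begin{defi}
A symmetric relation $\R$ on states is a \emph{branching bisimulation} if $s\R t$ and $s\step{\alpha}s'$ imply $t\Rightarrow t''\step{(\alpha)}t'$ for some $t'',t'$ with $s\R t''$ and $s'\R t'$. It is \emph{divergence-preserving} if, for every infinite path $s_0\step{\tau}s_1\step{\tau}\cdots$ with all $s_i\R t$, some $s_i$ is related to a state that $t$ reaches by one or more $\tau$-steps. We write $s\bb t$ (respectively $s\bbd t$) if some branching bisimulation (respectively, a divergence-preserving one) relates $s$ and $t$. Transition systems are compared by their initial states.
\end{defi}

Both relations are equivalences and are themselves bisimulations of the respective kind. Both have the \emph{stuttering property}: if the end points of a $\tau$-path are equivalent, then so are all its states \cite{vGW96,Bas96,vGLT09}. The following criterion is immediate from the definition.

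\begin{lem}\label{lem:rep}
Let $\R$ relate states of one transition system to states of another. Suppose that whenever $q\R s$:
\begin{enumerate}
\item if $q\step{\alpha}q'$, then $s\step{(\alpha)}s'$ for some $s'$ with $q'\R s'$;
\item if $s\step{\alpha}s'$, then $q\Rightarrow q''\step{\alpha}q'$ for some $q''\R s$ and $q'\R s'$.
\end{enumerate}
Then $q\R s$ implies $q\bb s$.
\end{lem}

A $\tau$-transition is \emph{inert} if its end points are related by $\bbd$. A state without an outgoing inert transition is a \emph{bottom} state. The next observation also underlies the negative results of \cite{LY15}.

\begin{lem}\label{lem:bottom}
Let $s$ be a bottom state and $t\bbd s$. Then every path of inert transitions from $t$ is finite. If $t$ is also a bottom state, then for every $\alpha$ the $\alpha$-transitions of $s$ and of $t$ lead to the same $\bbd$-classes.
\end{lem}
\begin{proof}
An infinite inert path from $t$ would give a non-empty $\tau$-path from $s$ to an equivalent state. Its first step would be inert by stuttering. For the second claim, a transition of one state is not inert, so the other must match it by an actual transition. By stuttering, no $\tau$-steps can precede that transition.
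\end{proof}

\subsection{Orbit-Finite Reactive Turing Machines}

Suppose that the permutations of $\N$ act on a set. A set $K\subseteq\N$ \emph{supports} an element if every permutation fixing $K$ pointwise fixes that element. The set is \emph{orbit-finite} if all its elements have finite supports and it has finitely many orbits. We use three standard facts \cite{GP02,Boj19}. A finitely supported element has a least finite support. The least supports in an orbit-finite set have bounded size. An orbit-finite set has finitely many orbits under the permutations fixing any given finite set of names.

\begin{defi}[\cite{LY21}]
An \emph{orbit-finite RTM} $\M$ consists of orbit-finite sets of control states and of tape symbols, an initial control state, and an orbit-finite set of \emph{rules} $s\step{\alpha[d/e]m}t$, with $\alpha\in\Api$ and $m\in\{L,R\}$. The set of rules is closed under permutations, and the blank symbol $\Box$ is fixed by them. The displayed rule applies in control state $s$ when $d$ is scanned. It performs $\alpha$, writes $e$, moves the head in direction $m$ and enters $t$. The transition system $\T(\M)$ has the configurations as states, and starts in the initial control state on a blank tape. A transition system is \emph{orbit-finitely executable} up to an equivalence if it is equivalent to some $\T(\M)$.
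\end{defi}

Machines that mention finitely many constant names are included: keep the constants in the control state and close under permutations. We describe machines informally, using the following standard capabilities (cf.\ \cite{BKLT13}). A machine can hold boundedly many names in its control state, and can guess an arbitrary name in one step. It can copy and compare names. Hence it can deterministically tabulate the distinct names on its tape, replace them by their positions in the table, run any classical algorithm on the result, and translate back.

\subsection{The $\pi$-Calculus}

The \emph{$\pi$-terms} are those of \cite{LY21}:
\[
  \pi::=\out{x}y\mid x(z)\mid\tau,\qquad
  M::=\nil\mid\pi.P\mid M+M,\qquad
  P::=M\mid (P\,|\,P)\mid(\nu z)P\mid{!P}.
\]
The \emph{$\pit$-terms} may also use the \emph{tests} $[x=y]\pi$ (match) and $[x\neq y]\pi$ (mismatch) as prefixes. A tested prefix behaves as $\pi$ if the test is true, and is blocked otherwise. Terms are identified up to $\alpha$-conversion, $\fn(P)$ is the set of free names of $P$, and trailing $\nil$'s are often omitted. The transition system $\T(P)$ is given by the early semantics in Table~\ref{tab:sos}, as in \cite{SW01,LY21}.

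\begin{table}[ht]
\begin{gather*}
\tau.P\step{\tau}P\qquad \out{x}y.P\step{\out{x}y}P\qquad x(z).P\step{xy}P\{y/z\}\qquad
\frac{M\step{\alpha}P'}{M+M'\step{\alpha}P'}\\
\frac{P\step{\alpha}P'\quad \bn(\alpha)\cap\fn(Q)=\emptyset}{P\,|\,Q\step{\alpha}P'\,|\,Q}\qquad
\frac{P\step{\out{x}y}P'\quad Q\step{xy}Q'}{P\,|\,Q\step{\tau}P'\,|\,Q'}\qquad
\frac{P\step{\out{x}(z)}P'\quad Q\step{xz}Q'\quad z\notin\fn(Q)}{P\,|\,Q\step{\tau}(\nu z)(P'\,|\,Q')}\\
\textsc{(Res)}\ \frac{P\step{\alpha}P'\quad z\notin\nm(\alpha)}{(\nu z)P\step{\alpha}(\nu z)P'}\qquad
\textsc{(Open)}\ \frac{P\step{\out{x}z}P'\quad z\neq x}{(\nu z)P\step{\out{x}(z)}P'}\\
\frac{P\step{\alpha}P'}{!P\step{\alpha}P'\,|\,{!P}}\qquad
\frac{P\step{\out{x}y}P'\quad P\step{xy}P''}{!P\step{\tau}(P'\,|\,P'')\,|\,{!P}}\qquad
\frac{P\step{\out{x}(z)}P'\quad P\step{xz}P''}{!P\step{\tau}(\nu z)(P'\,|\,P'')\,|\,{!P}}
\end{gather*}
\caption{Operational rules, without their symmetric variants.}\label{tab:sos}
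\end{table}

Structural congruence $\equiv$ is generated by the commutative monoid laws for $+$ and $|$, commutation of restrictions, $(\nu z)\nil\equiv\nil$, scope extrusion, and $!P\equiv P\,|\,{!P}$. We use the following standard facts, which hold by induction on derivations (cf.\ \cite[Section~1.4]{SW01}).
\begin{enumerate}
\item[(P1)] The relation $\equiv$ is a strong bisimulation, preserves free names, and is closed under substitution. Transitions are invariant under permutations of names.
\item[(P2)] If $P\step{\alpha}P'$, then $\fn(P')\subseteq\fn(P)\cup\nm(\alpha)$. Subjects, and objects of free outputs, lie in $\fn(P)$. Objects of bound outputs do not.
\item[(P3)] Fix $w\notin\fn(P)$. Call a transition of $P$ \emph{generic} if its label is $\tau$, a free output, $xw$ or $\out{x}(w)$. There are finitely many generic transitions, and they are computable by recursion on $P$. The inputs of $P$ are exactly the transitions $P\step{xy}P'\{y/w\}$ with $P\step{xw}P'$ and $y\in\N$. Its bound outputs are exactly the transitions $P\step{\out{x}(z)}P'\{z/w\}$ with $P\step{\out{x}(w)}P'$ and $z\notin\fn(P)$.
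\item[(P4)] Let $P$ be a $\pi$-term, $\sigma$ a substitution and $Z$ a finite set of names. Up to $\equiv$ and renaming of restricted names, every transition of $(\nu Z)(P\sigma)$ arises as follows. We have $P\equiv(\nu Z')P_1$, with $Z'$ disjoint from $Z$ and untouched by $\sigma$, and $P_1$ is of the form
\[
  (\pi.Q+M)\,|\,R\qquad\text{or}\qquad(\out{x}y.Q+M)\,|\,(x'(w).Q'+M')\,|\,R\quad\text{with }x\sigma=x'\sigma.
\]
In $P_1\sigma$ the displayed prefix fires, or the two displayed prefixes communicate. This transition is carried past $Z\cup Z'$ by \textsc{(Res)} and \textsc{(Open)}.
\end{enumerate}
For (P4), one unfolds the replications used in the derivation and extrudes the restrictions; $\sigma$ does not change the shape of a term. By (P1) we may reason about terms up to $\equiv$. Polyadic communication is abbreviated as usual, with $u$ fresh:
\[
  \out{x}\langle y_1,\dots,y_n\rangle.P=(\nu u)\out{x}u.\out{u}y_1\cdots\out{u}y_n.P,\qquad
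  x(z_1,\dots,z_n).P=x(u).u(z_1)\cdots u(z_n).P.
\]

\section{The $\pi$-Calculus is Complete for Effective Specifications}\label{sec:spec}

A $\pi$-term has no tests, yet it is not blind to equality of names: $\out{x}y\,|\,z(w)$ acquires a $\tau$-transition when $x$ and $z$ are identified. We show in this section that, apart from such communications, its behaviour is just that of an arbitrary effective system of rules for passing names around.

\subsection{Effective specifications}

Take an effectively presented countable set of \emph{identifiers}, each with a computable arity. A \emph{call} $X(\vec a)$ consists of an identifier and a list of names of the right length, possibly with repetitions. Fix distinct names $w,x_1,x_2,\dots$, and let $\vec x=x_1,\dots,x_n$, where $n$ is the arity of $X$. A \emph{rule} for $X$ has the form $X(\vec x)\rul{\gamma}C$, where
\[
  \gamma\ \text{ is one of }\quad\tau,\quad \nu w,\quad \out{x_i}x_j,\quad x_i(w),\quad [x_i=x_j],\quad [x_i\neq x_j]\qquad(1\le i,j\le n).
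\]
Here $C$ is a call whose names are among $\vec x$, together with $w$ if $\gamma$ is $\nu w$ or $x_i(w)$. An \emph{instance} of the rule is obtained by substituting any names $\vec a$ for $\vec x$, and a name outside $\vec a$ for $w$. A \emph{diamond} for $X$ is a square of rule instances
\begin{equation}\label{eq:diamond}
  X(\vec x)\rul{\out{x_i}x_j}C_1\rul{x_k(w)}C_3,\qquad
  X(\vec x)\rul{x_k(w)}C_2\rul{\out{x_i}x_j}C_3 .
\end{equation}

\begin{defi}
An \emph{effective specification} is a recursively enumerable set of rules, together with a recursively enumerable set of diamonds built from those rules. It is \emph{test-free} if no rule is labelled $[x_i=x_j]$ or $[x_i\neq x_j]$.

Its \emph{states} are the expressions $(\nu Z)C$, with $C$ a call and $Z$ a finite set of names, up to renaming of the names in $Z$ and removal of those not occurring in $C$. Calls have the following transitions:
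\begin{enumerate}
\item $C\step{\tau}C'$ for each instance $C\rul{\gamma}C'$ in which $\gamma$ is $\tau$ or a true test;
\item $C\step{\tau}(\nu u)C'$ for each instance $C\rul{\nu u}C'$;
\item $C\step{\out{a}b}C'$ for each instance $C\rul{\out{a}b}C'$;
\item $C\step{ab}C'\{b/u\}$ for each instance $C\rul{a(u)}C'$ and each name $b$;
\item $X(\vec a)\step{\tau}C_3\{\vec a/\vec x,\,a_j/w\}$ for each diamond \eqref{eq:diamond} of the specification with $a_i=a_k$.
\end{enumerate}
The transitions of $(\nu Z)C$ are derived from those of $C$ by \textsc{(Res)} and \textsc{(Open)}.
\end{defi}

Without diamonds, a specification is a family of recursive definitions $X(\vec x)=\sum\gamma.C$ with recursively enumerable sums. We shall simulate any effective specification by an interpreter, written in a small language that compiles to finite terms.

\subsection{Stack programs}

A \emph{stack program} has finitely many labels $\ell$, each with one instruction. It has finitely many registers $\vec r$, including $r_1,\dots,r_4$, and finitely many stacks, accessed through pointers $\vec p$. Registers and stack cells hold \emph{data names} or a private dummy name $\bot$. We use Milner's representations of lists and of recursion \cite{Mil93}. A stack is represented by
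\[
  \St(p,\varepsilon)=p(e,c).\out{e}\bot,\qquad
  \St(p,a\,\delta)=(\nu q)\bigl(p(e,c).\out{c}\langle a,q\rangle\;\big|\;\St(q,\delta)\bigr).
\]
Let $\go\ell$ abbreviate $\out{\ell}\langle\vec r,\vec p\rangle$. The instruction at $\ell$ is compiled to a body $B_\ell$ as follows, where $\ell_1,\ell_2$ are its successor labels.
\[
\begin{array}{ll}
\text{choose} & \tau.\go\ell_1+\tau.\go\ell_2\\
\text{skip, or create a name in }r_4\quad & \tau.\go\ell_1+\tau.(\nu r_4)\go\ell_2\\
\text{clear }r & (\go\ell_1)\{\bot/r\}\\
\text{push }r\text{ on }p & (\nu q)\bigl(q(e,c).\out{c}\langle r,p\rangle\;|\;(\go\ell_1)\{q/p\}\bigr)\\
\text{pop }p\text{ into }r\text{, unless empty} & (\nu e,c)\,\out{p}\langle e,c\rangle.\bigl(c(r,p).\go\ell_1+e(u).(\nu p)(\St(p,\varepsilon)\,|\,\go\ell_2)\bigr)\\
\text{compare }r\text{ and }r' & [r=r']\tau.\go\ell_1+[r\neq r']\tau.\go\ell_2
\end{array}
\]
There is one more instruction, \emph{offer}. It has four successors $\ell_{00},\ell_{01},\ell_{10},\ell_{11}$, and its body is $(\nu k,m,k',m')(O\,|\,I\,|\,K)$, where
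\begin{align*}
  O&=\out{r_1}r_2.\out{m}\bot+\out{k}\bot, &
  K&=k(u).K_0+m(u).K_1,\\
  I&=r_3(v).m'(u).\out{m'}v+k'(u), &
  K_i&=\out{k'}\bot.\go\ell_{i0}+\out{m'}\bot.m'(r_4).\go\ell_{i1}.
\end{align*}
We say that $O$ or $I$ \emph{fires} when its prefix with subject $r_1$ or $r_3$ is used. The controller $K$ first withdraws $O$ along $k$, or learns along $m$ that $O$ has fired. It then treats $I$ in the same way. It can always proceed without help from the environment. It exits at $\ell_{ij}$, where $i$ and $j$ record whether $O$ and $I$ fired, and any received name is in $r_4$. If exactly one of $r_1,r_3$ holds $\bot$, the corresponding half can never fire.

The program state with label $\ell$, register contents $\vec v$ and stack contents $\vec\delta$ is represented by
\[
  (\nu\bot,\vec\ell,\vec p)\Bigl((\go\ell)\{\vec v/\vec r\}\;\Big|\;\prod_i\St(p_i,\delta_i)\;\Big|\;\prod_{\ell'}{!\ell'(\vec r,\vec p).B_{\ell'}}\Bigr),
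\]
where $\vec\ell$ lists all labels. The free names of this term are exactly the data names in $\vec v$ and $\vec\delta$.

\begin{lem}\label{lem:instr}
Every instruction other than offer is executed by finitely many $\tau$-steps, with no visible transition enabled on the way. The steps are deterministic up to $\equiv$, except for the binary choice in the first two instructions. They end in the term of the next program state, under a restriction of the new name if one was created.
\end{lem}
\begin{proof}
All subjects involved are restricted. The message $\go\ell$ has exactly one server, and each polyadic transfer runs on its own private channel. In a pop, the top cell is the only receiver on $p$, and it enables exactly one of the two summands. It is consumed in doing so. No garbage remains but vacuous restrictions, which $\equiv$ removes.
\end{proof}

\subsection{The interpreter}

Stacks of $\bot$'s are counters, so stack programs compute all recursive functions deterministically \cite{Min67}. With auxiliary stacks they can also copy the $i$th entry of a stack to a register, and rebuild a stack from a computed list of positions. None of this compares names.

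Fix an effective specification and an algorithm that enumerates its rules and diamonds, at most one per step. Let $\Main(X(\vec a))$ be the term of the following program state: control is at a label \textit{main}, one counter holds the code of $X$, one stack holds $\vec a$, all other stacks are empty, and all registers hold $\bot$. Its free names are exactly those in $\vec a$. To \emph{restart} is to return to this state. From \textit{main}, the interpreter performs a \emph{round}:
\begin{enumerate}
\item Count up from $0$, choosing at each number whether to stop. Run the enumeration for that many steps. Restart unless the last step produces a rule or diamond for $X$.
\item For a rule labelled $\tau$, $\nu w$ or a test: restart if it is a false test. Otherwise choose between restarting and \emph{committing} to the rule. For $\nu w$, the committing step creates a name in $r_4$.
\item For an output rule, an input rule or a diamond: copy the subject and object of the output to $r_1,r_2$, and the subject of the input to $r_3$, leaving $\bot$ for an absent half. Then execute offer. Restart if nothing fired.
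\item Install the resulting call, clear all other storage, and go to \textit{main}.
\end{enumerate}
For a rule, the resulting call is its target. For a diamond \eqref{eq:diamond}, it is $C_1$, $C_2$ or $C_3$, according as only $O$, only $I$, or both fired. In all cases $\vec a$ replaces $\vec x$, and the created or received name replaces $w$. The interpreter is a finite program. For a test-free specification we leave out the comparison, so that $\Main(C)$ is a $\pi$-term.

To each term $Q$ met during a round we attach a call $C$, and write $Q\triangleright C$. All data names, including a newly created one, are left free in $Q$. Initially $C=X(\vec a)$. The attached call changes at a committing step and when $O$ or $I$ fires. It then becomes the call that would result if nothing further fired. The relation $\triangleright$ is invariant under permutations.

\begin{lem}\label{lem:round}
Let $Q\triangleright C$.
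\begin{enumerate}
\item $Q\Rightarrow\Main(C)$ through terms attached to $C$. In particular, all names of $C$ are free in $Q$.
\item Every transition of $Q$ is a $\tau$-step to a term attached to $C$, or it \emph{mirrors} a transition of $C$. The latter means that, for some $Q'\triangleright C'$, the two transitions are $Q\step{\alpha}Q'$ and $C\step{\alpha}C'$, or $Q\step{\tau}(\nu b)Q'$ and $C\step{\tau}(\nu b)C'$.
\item Every transition of $C$ is mirrored by a term that $\Main(C)$ reaches by $\tau$-steps through terms attached to $C$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), stop counting, decline to commit, and withdraw whatever has not fired. The remaining computation is deterministic and installs $C$. The claim about names follows by (P2).

For (2), Lemma~\ref{lem:instr} covers everything outside an offer, since a committing step mirrors the selected rule. Inside an offer, the steps of $K$ are silent and leave the attached call unchanged. It remains to consider firings. For a single rule, the one possible firing mirrors that rule. For a diamond there are three cases.
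\begin{itemize}
\item Nothing has fired. A visible firing of $O$ or $I$ mirrors the edge from $X(\vec a)$ to $C_1$ or $C_2$. The two halves can also communicate, provided that $a_i=a_k$ and neither has been withdrawn. This mirrors the $\tau$-transition of the diamond.
\item Only $O$ has fired. A firing of $I$, with any object, mirrors an instance of $C_1\rul{x_k(w)}C_3$.
\item Only $I$ has fired. A firing of $O$ mirrors an instance of $C_2\rul{\out{x_i}x_j}C_3$.
\end{itemize}

For (3), count up to the step at which the relevant rule or diamond is enumerated, and then commit, fire or communicate.
\end{proof}

\begin{prop}\label{prop:compile}
Every state of an effective specification is branching bisimilar to a $\pit$-term, and to a $\pi$-term if the specification is test-free.
\end{prop}
\begin{proof}
Relate $(\nu Z)Q$ to $(\nu Z)C$ whenever $Q\triangleright C$. We check Lemma~\ref{lem:rep}.

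After renaming $Z$, a transition of $(\nu Z)Q$ is derived from one of $Q$ by \textsc{(Res)} and \textsc{(Open)}. By Lemma~\ref{lem:round}(1), the same renaming is legitimate in $(\nu Z)C$. By Lemma~\ref{lem:round}(2), either the new term is still related to $(\nu Z)C$, or the same rules derive a matching transition of $(\nu Z)C$.

Conversely, consider a transition of $(\nu Z)C$. First move from $(\nu Z)Q$ to $(\nu Z)\Main(C)$ by Lemma~\ref{lem:round}(1). The term $\Main(C)$ has exactly the free names of $C$. So any renaming or removal of restricted names used to derive the transition is legitimate in $(\nu Z)\Main(C)$ too. Now apply Lemma~\ref{lem:round}(3), followed by \textsc{(Res)} and \textsc{(Open)}.

Hence $(\nu Z)\Main(C)\bb(\nu Z)C$.
\end{proof}

\subsection{From terms to specifications}

\begin{prop}\label{prop:decompile}
Every $\pi$-term is branching bisimilar to a state of an effective test-free specification.
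\end{prop}
\begin{proof}
Take an identifier $X_P$ of arity $n$ for each $\pi$-term $P$ whose free names, in order of first occurrence, are $x_1,\dots,x_n$. If $Q$ has free names $\vec b$ in that order, put $\lceil Q\rceil=X_{Q\{\vec x/\vec b\}}(\vec b)$. The rules are
\begin{align*}
  X_P(\vec x)&\rul{\nu w}\lceil Q\rceil&&\text{if }P\equiv(\nu w)Q,\\
  X_P(\vec x)&\rul{\pi}\lceil Q\rceil&&\text{if }P\equiv(\pi.P'+M)\,|\,R\text{ and }Q\equiv P'\,|\,R,
\end{align*}
where $\pi$ is $\tau$, $\out{x_i}x_j$ or $x_i(w)$. Whenever $P\equiv N_1\,|\,N_2\,|\,R$ with $N_1=\out{x_i}x_j.P_1+M_1$ and $N_2=x_k(w).P_2+M_2$, include the diamond with
\[
  C_1=\lceil P_1\,|\,N_2\,|\,R\rceil,\qquad C_2=\lceil N_1\,|\,P_2\,|\,R\rceil,\qquad C_3=\lceil P_1\,|\,P_2\,|\,R\rceil.
\]
Its four edges are rule instances, because $\lceil\cdot\rceil$ commutes with permutations. The specification is effective, since $\equiv$ is recursively enumerable.

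Relate $(\nu Z)X_P(\vec a)$ to the terms congruent to $(\nu Z)(P\{\vec a/\vec x\})$. Related states have the same free names, so they admit the same renamings of $Z$. We check Lemma~\ref{lem:rep}. A $\nu w$-step does not change the related term up to $\equiv$. Every other transition of the state is a transition of the term, by (P1).

Conversely, write a transition of the term as in (P4), with $\sigma=\{\vec a/\vec x\}$. Use $\nu w$-steps to move the restrictions $Z'$ to the front of the state. The identifier reached has a rule for the displayed prefix, or a diamond for the two displayed prefixes, whose subjects $\sigma$ identifies. This yields the matching transition. Thus $\lceil Q\rceil\bb Q$ for every $Q$.
\end{proof}

\begin{thm}\label{thm:pi}
A transition system is branching bisimilar to a $\pi$-term if, and only if, it is branching bisimilar to a state of an effective test-free specification.
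\end{thm}
\begin{proof}
Combine Propositions~\ref{prop:compile} and~\ref{prop:decompile}.
\end{proof}

No summation in the interpreter mixes inputs and outputs, which gives the following.

\begin{cor}
Every $\pi$-term is branching bisimilar to a $\pi$-term with separate choice only.
\end{cor}

The translation does not preserve parallel composition, so this is consistent with Palamidessi's separation of mixed and separate choice \cite{Pal03}.

\section{Which Orbit-Finite Machines the $\pi$-Calculus Simulates}\label{sec:machines}

Not every orbit-finite RTM is simulated by a term. A machine can output an arbitrary name as its first visible action, which no $\pit$-term can do, by (P2). We now isolate all the obstacles of this kind.

\subsection{Hygiene and receptiveness}

For a state $s$ and a permutation $\rho$, let $\rho s$ be the same state in the transition system with all labels permuted by $\rho$. For terms and configurations this agrees, up to isomorphism, with applying $\rho$ to the term or configuration. Permutations thus act on $\bb$-classes. If the class of $s$ is finitely supported, its least support is the set $\an(s)$ of \emph{active names} of $s$. It exists for all terms and configurations, and $\an(P)\subseteq\fn(P)$.

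\begin{defi}
A transition system is \emph{hygienic} if $\an(s)$ exists for all reachable $s$, and every reachable transition $s\step{\alpha}t$ satisfies:
\begin{enumerate}
\item[(H1)] the subject of $\alpha$, and its object if $\alpha$ is a free output, belong to $\an(s)$;
\item[(H2)] $\an(t)\subseteq\an(s)\cup\nm(\alpha)$;
\item[(H3)] if $\alpha=\out{x}(z)$, then $z\notin\an(s)$.
\end{enumerate}
An orbit-finite RTM is \emph{receptive} if, whenever it has a rule labelled $xy$ for some control state and tape symbol, it has a rule labelled $xz$ for that state and symbol for every name $z$.
\end{defi}

Hygiene is invariant under $\bb$. Indeed, a transition is either a $\tau$-step within a class, for which the conditions are trivial, or it has a counterpart with equivalent end points in any equivalent system.

\begin{prop}\label{prop:necessary}
For every $\pit$-term $P_0$, the system $\T(P_0)$ is hygienic and is branching bisimilar to $\T(\M)$ for a receptive orbit-finite RTM $\M$.
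\end{prop}
\begin{proof}
Let $P\step{\alpha}P'$. Condition (H3) follows from (P2). Suppose that a name $a\notin\an(P)$ violates (H1) or (H2). Let $\rho$ swap $a$ with a name $b$ fresh for $P$, $P'$ and $\alpha$. Then $P\bb\rho P\step{\rho\alpha}\rho P'$, so $P\Rightarrow P_1\step{(\rho\alpha)}P_2\bb\rho P'$. If $a$ violates (H1), then (P2) gives $b\in\fn(P_1)\subseteq\fn(P)$. If $a$ violates (H2), then $\rho\alpha=\alpha$ and $b\in\an(P_2)\subseteq\fn(P_2)\subseteq\fn(P)\cup\nm(\alpha)$. Both conclusions contradict the choice of $b$.

The machine is a variant of the one in \cite{LY21}. That machine selects the object of an input before offering it, and so is not receptive. Ours keeps a term $P$ on its tape, initially $P_0$, with bound names written as numerals. It computes the generic transitions of $P$ and selects one non-deterministically, halting if there are none. It then enters a control state that \emph{offers} the transition:
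\begin{itemize}
\item for $\tau$ or a free output, it offers that action;
\item for an input on $x$, it offers $xy$ for all $y$, and remembers $y$;
\item for a bound output on $x$, it first guesses $z$ and checks that $z\notin\fn(P)$, and then offers $\out{x}(z)$.
\end{itemize}
Each offering state also has a silent step back to the selection, and a failed check leads back there too. Once the offered action is taken, the machine computes the target given by (P3) and continues with it. Relate each configuration to $P$ until the offered action is taken, and to the target afterwards. By (P3), Lemma~\ref{lem:rep} applies. The machine is clearly receptive.
\end{proof}

\subsection{From machines to specifications}

A machine may guess names, and may keep names that no longer affect its behaviour. A term cannot guess, and its free names restrict its bound outputs. We therefore treat only some of the names in a configuration as actual parameters, and regard the others as part of the identifier. Active names are not computable, so we maintain a superset of them. We shrink this superset whenever a bound output shows that a name is inactive.

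\begin{prop}\label{prop:sufficient}
If $\M$ is a receptive orbit-finite RTM and $\T(\M)$ is hygienic, then $\T(\M)$ is branching bisimilar to a state of an effective specification.
\end{prop}
\begin{proof}
Choose a representative of each orbit of control states and tape symbols, with an enumeration of its least support. Every control state and tape symbol is then denoted by an orbit number and a tuple of distinct names. A permutation-invariant relation between boundedly many such elements depends only on the orbit numbers and the equalities between the names. It is therefore given by a finite table. Hence configurations have finite codes, on which the transition relation is decidable.

Take an identifier $X_{c,\vec u}$ of arity $|\vec u|$ for each coded configuration $c$ and each list $\vec u$ of distinct names. Write $[c,\vec u]$ for the call $X_{c,\vec u}(\vec u)$. We present each rule by an instance with distinct arguments. There are no diamonds.
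\begin{enumerate}
\item[(R1)] If $c\step{\alpha}c'$, and $\alpha$ is $\tau$ or a free output with names in $\vec u$, then $[c,\vec u]\rul{\alpha}[c',\vec u]$.
\item[(R2)] If $c\step{\out{x}(z)}c'$ and $z\in\vec u$, then $[c,\vec u]\rul{\tau}[c,\vec u\setminus z]$.
\item[(R3)] If $c\step{\out{x}(z)}c'$ with $x\in\vec u$ and $z\notin\vec u$, then, with an identifier $B$ specific to these data,
\[
  [c,\vec u]\rul{\nu z}B(\vec u,z),\qquad B(\vec u,z)\rul{\out{x}z}[c',\vec uz],\qquad B(\vec u,z)\rul{\tau}[c,\vec u].
\]
\item[(R4)] Suppose that $x\in\vec u=u_1,\dots,u_n$ and $z\notin\vec u$, that $c\step{xu_i}c_i$ for $1\le i\le n$, and that $c\step{xz}c_0$. Then, with identifiers $I_1,\dots,I_{n+1}$ specific to these data, and for $1\le i\le n$,
\begin{align*}
  [c,\vec u]&\rul{x(z)}I_1(\vec u,z),& I_i(\vec u,z)&\rul{[z=u_i]}[c_i,\vec u],\\
  I_{n+1}(\vec u,z)&\rul{\tau}[c_0,\vec uz],& I_i(\vec u,z)&\rul{[z\neq u_i]}I_{i+1}(\vec u,z).
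\end{align*}
\end{enumerate}
This specification is effective.

Let $G$ be the closure under permutations of the set of reachable configurations. Conditions (H1)--(H3) hold throughout $G$. Call $X_{c,\vec u}(\vec a)$ \emph{good} if $c\in G$, $\an(c)\subseteq\vec u$, and the names $\vec a$ are distinct. Its \emph{value} is the $\bb$-class of $\rho c$, for any permutation $\rho$ with $\rho\vec u=\vec a$. The choice of $\rho$ is immaterial, as $\vec u$ supports the class of $c$. A state $(\nu b)B(\vec a,b)$ is good if its $\tau$-transition leads to a good call, and it has the value of that call. A state $I_i(\vec a,b)$ is good if its unique sequence of tests leads to a good call, and it has the value of that call. We show that relating each good state $q$ to all configurations in its value $\val(q)$ gives a branching bisimulation.

\emph{Transitions of the specification.} Let $q$ be good and $q\step{\alpha}q'$. It suffices to show that $q'$ is good, and that either $\alpha=\tau$ and $\val(q')=\val(q)$, or some configuration in $\val(q)$ has an $\alpha$-transition into $\val(q')$.
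\begin{itemize}
\item For (R1), goodness follows from (H2), and the transition is $\rho c\step{\rho\alpha}\rho c'$, with $\alpha$ as in the rule.
\item For (R2), $z\notin\an(c)$ by (H3). So $q'$ is good and has the same value.
\item In (R3), both silent steps preserve the value. The only other transitions of $(\nu b)B(\vec a,b)$ are bound outputs, with any object $b\notin\vec a$. Choose $\rho$ with $\rho\vec u=\vec a$ and $\rho z=b$. Then $\rho c\step{\rho(\out{x}(z))}\rho c'$ is the required transition, and $\an(c')\subseteq\vec uz$ by (H2).
\item In (R4), the silent steps preserve the value. An input of $a_i$ corresponds to $\rho c\step{\rho(xu_i)}\rho c_i$. An input of $b\notin\vec a$ corresponds to $\rho c\step{\rho(xz)}\rho c_0$, where we choose $\rho z=b$. Goodness again follows from (H2).
\end{itemize}

\emph{Transitions of the machine.} Let $d\in\val(q)$ and $d\step{\alpha}d'$. After value-preserving silent steps we may assume that $q=X_{c,\vec u}(\vec a)$. Fix $\rho$ with $\rho\vec u=\vec a$. Since $\rho c\bb d$, there is a path $c\Rightarrow c''\step{(\beta)}c'$ with $\rho\beta=\alpha$, $c''\bb c$ and $\rho c'\bb d'$. By stuttering, (R1) follows $c\Rightarrow c''$ without changing the value. If the last step is void, we are done. Otherwise, by (H1), its subject and any freely output name lie in $\vec u$.
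\begin{itemize}
\item If $\beta$ is $\tau$ or a free output, apply (R1).
\item If $\beta=\out{x}(z)$, first apply (R2) in case $z\in\vec u$. This leaves $x$ in the list, since $x\in\an(c'')$ and $z\notin\an(c'')$. Now $\rho z$ is not among the arguments, so (R3) yields the bound output $\rho\beta$.
\item If $\beta=xy$, receptiveness lets us complete $c''\step{xy}c'$ to a family of transitions as in (R4), with $z=y$ in case $y\notin\vec u$. Use that rule to input $\rho y$.
\end{itemize}
In each case we perform $\alpha$ from a state of unchanged value, and reach a state whose value contains $\rho c'$.

Finally, let $c$ be the initial configuration and let $\vec u$ support it. Then $[c,\vec u]$ is good, and $[c,\vec u]\bb c$.
\end{proof}

\begin{thm}\label{thm:machines}
For a transition system $T$ the following are equivalent:
\begin{enumerate}
\item $T$ is branching bisimilar to a $\pit$-term;
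\item $T$ is branching bisimilar to a state of an effective specification;
\item $T$ is hygienic, and $T\bb\T(\M)$ for a receptive orbit-finite RTM $\M$.
\end{enumerate}
\end{thm}
\begin{proof}
Propositions~\ref{prop:necessary}, \ref{prop:sufficient} and~\ref{prop:compile} give (1)$\Rightarrow$(3), (3)$\Rightarrow$(2) and (2)$\Rightarrow$(1), respectively.
\end{proof}

\subsection{The conditions cannot be relaxed}

\begin{exa}\label{exa:tests}
The term $x(y).[y\neq x]\tau.\out{x}x$ satisfies (3), but no $\pi$-term even has the same traces. Suppose that a $\pi$-term $P$ has the trace $xy\cdot\out{x}x$ with $y$ fresh. In the absence of tests, substitution preserves all transitions other than bound outputs. Applying $\{x/y\}$ therefore shows that $P$ has the trace $xx\cdot\out{x}x$. So the second half of the conjecture of \cite{LY21} fails for their calculus even on hygienic receptive machines.
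\end{exa}

Receptiveness is a condition on the machine, and one would prefer a condition on $T$ alone. Call $T$ \emph{behaviourally receptive} if, whenever a reachable state $s$ has an input on $x$, there is for every $z$ a state $s'$ with $s\Rightarrow s'\step{xz}$ and $s'\bb s$. Every system satisfying Theorem~\ref{thm:machines} has this property, but it is not enough. From now on $\sa,\sbb,\sd,\se,\sff$ abbreviate the outputs $\out{a}a,\out{b}b,\out{d}d,\out{e}e,\out{f}f$ on distinct fixed names.

\begin{prop}\label{prop:receptive}
There is a hygienic, behaviourally receptive transition system that is orbit-finitely executable up to $\bb$ but is not branching bisimilar to any $\pit$-term.
\end{prop}
\begin{proof}
Let $h(n)\in\mathbb{N}\cup\{\infty\}$ be the running time of the $n$th Turing machine on empty input. Let $x$ be a further fixed name. Take states $r_n$ and $c_{n,i}$, for natural numbers $n$ and $i\le h(n)$, together with $\se.\nil$, $\sff.\nil$ and $\nil$. The initial state is $r_0$. With $y$ ranging over $\N\setminus\{x\}$, the transitions are
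\begin{gather*}
  r_n\step{\sa}r_{n+1},\qquad r_n\step{\sbb}c_{n,0},\qquad c_{n,i}\step{\tau}c_{n,i+1}\quad(i<h(n)),\\
  c_{n,i}\step{xx}\se.\nil\quad(i\text{ even}),\qquad c_{n,i}\step{xy}\sff.\nil\quad(i\text{ odd}),
\end{gather*}
and, only if $h(n)<\infty$,
\[
  c_{n,i}\step{xy}\nil\quad(i\text{ even}),\qquad c_{n,i}\step{xx}\nil\quad(i\text{ odd}).
\]
If all the labels $xy$ are regarded as one, this is a recursively enumerable system over a finite alphabet. Every such system is simulated up to $\bb$ by a finite RTM \cite{BLvT13}. Replacing each rule with the merged label by the corresponding family of rules gives an orbit-finite RTM for our system. The active names of a state are the subjects occurring on paths from it, so the system is hygienic.

If $h(n)=\infty$, all the $c_{n,i}$ are branching bisimilar. If $h(n)<\infty$, each $c_{n,i}$ accepts all inputs on $x$. Hence the system is behaviourally receptive. Moreover, if $h(n)<\infty$, the $c_{n,i}$ are pairwise inequivalent. Otherwise, take $i$ maximal such that $c_{n,i}$ is equivalent to a later state. By stuttering, $c_{n,i}\bb c_{n,i+1}$. By maximality, $c_{n,i+1}$ must match the inputs of $c_{n,i}$ directly, which parity forbids.

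Suppose that $P\bb r_0$, and fix $y\neq x$. Let $\Phi(n)$ say that $P$ reaches, along the visible trace $\sa^n\sbb$, a term $Q$ with
\[
  Q\step{xx}\Rightarrow\step{\se}\qquad\text{and}\qquad Q\step{xy}\Rightarrow\step{\sff}.
\]
This predicate is recursively enumerable. If $h(n)=\infty$, then $P$ reaches along that trace some $Q\bb c_{n,0}$ with an $xx$-transition. By (P3), $Q$ also has an $xy$-transition. The targets are equivalent to $\se.\nil$ and $\sff.\nil$, so $\Phi(n)$ holds. If $h(n)<\infty$, any $Q$ reached along that trace is equivalent to some $c_{n,i}$. That state must match both inputs of $Q$ directly, so $\Phi(n)$ fails. Thus non-halting is recursively enumerable, a contradiction.
\end{proof}

\section{On Executability with Divergence Preservation}\label{sec:div}

\subsection{The $\pi$-calculus is not orbit-finitely executable up to $\bbd$}

Say that a transition system has \emph{bounded width} if, for some $k$, the ready set of every reachable bottom state is supported by at most $k$ names.

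\begin{lem}\label{lem:width}
A transition system that is orbit-finitely executable up to $\bbd$ has bounded width.
\end{lem}
\begin{proof}
A reachable bottom state is equivalent to some configuration of the machine. By Lemma~\ref{lem:bottom}, it then has the same ready set as some bottom configuration. The ready set of a configuration is determined by its control state and scanned symbol, in a way that commutes with permutations. So it is supported by the union of their least supports, whose size is bounded.
\end{proof}

\begin{cor}\label{cor:open}
The $\pi$-term $!x(y).\out{y}y.\nil$ is not orbit-finitely executable up to $\bbd$.
\end{cor}
\begin{proof}
After inputs of distinct names $y_1,\dots,y_n$ other than $x$, the term is stable. Its ready set is $\{xz\mid z\in\N\}\cup\{\out{y_1}y_1,\dots,\out{y_n}y_n\}$. Every finite support of this set contains $y_1,\dots,y_n$.
\end{proof}

\begin{rem}
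No orbit-finite RTM even has the same traces and stable failures as this term. Such a machine would reach a stable configuration along $xy_1\cdots xy_n$. Equality of traces bounds the ready set of that configuration from above by the set just displayed. Equality of failures with singleton refusals bounds it from below by the same set.
\end{rem}

\subsection{Terms with polynomial branching}

Say that a $\pit$-term has \emph{polynomial branching} if, for some $k$, every reachable \emph{stable} term $P$ has at most $k(|\fn(P)|+1)^k$ $\alpha$-successors for each action $\alpha$. Nothing is required of terms that have a $\tau$-transition.

For such terms, bounded width is also sufficient. A machine holding a table of distinct names can make a large choice in one step, by guessing names and looking them up afterwards. The difficulty is to enlarge the table without diverging, since every guess may produce an old name. We let such a failed guess stand for a $\tau$-transition of the term.

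\begin{thm}\label{thm:iff}
A $\pit$-term with polynomial branching is orbit-finitely executable up to $\bbd$ if, and only if, it has bounded width.
\end{thm}
\begin{proof}
Necessity is Lemma~\ref{lem:width}. For sufficiency, let $k\ge1$ witness both bounds. Call a term \emph{narrow} if its ready set is supported by at most $k$ names, and \emph{wide} otherwise. This is decidable, by (P3). Every reachable wide term has an inert transition, although the machine cannot tell which transition that is.

The machine works in rounds. In the round for $P$, it computes the generic transitions of $P$, say $N$ in number. It starts a table with the names in $\fn(P)$, and proceeds as follows.
\begin{enumerate}
\item If $P$ is wide, go once through its visible generic transitions. Offer each as in Proposition~\ref{prop:necessary}, but let the silent alternative lead to the next transition in the list. For a bound output guess only once, and move on if the guess is free in $P$.
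\item If $P$ is not stable, then, while the table has fewer than $N$ entries, guess a name. If the name is new, add it to the table. If not, start the round for the first $\tau$-successor of $P$.
\item Enter a control state that offers exactly the ready set of $P$ if $P$ is narrow, and only $\tau$ if $P$ is wide. Every action $\alpha$ is offered together with every guess of $k$ names and of a number below $k$. Afterwards, compute the $\alpha$-successors $P_1,\dots,P_m$ of $P$. Replace each guessed name by its position in the table, or by $0$ if it is absent. If the table has length $t$, the guess thereby encodes an arbitrary number $i$ with $1\le i\le k(t+1)^k$. Start the round for $P_i$, or for $P_1$ if $i>m$.
\end{enumerate}
A given $k$-tuple of names supports only finitely many subsets of $\Api$. So the control states in step (3) form an orbit-finite set. Every successor can be selected there: $m\le k(t+1)^k$ holds by hypothesis if $P$ is stable, and $m\le N\le t$ otherwise.

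Call a machine step \emph{proper} if it takes an offered action or is a failed guess in step (2). All other steps are silent, and we call them \emph{administrative}. A proper step determines the term of the next round. Let $\val(q)$ be the term determined by the last proper step before configuration $q$, or the initial term if there was none. Say that a transition $\val(q)\step{\alpha}P'$ is \emph{available} at $q$ if administrative steps lead from $q$ to a proper $\alpha$-step that determines $P'$. By construction:
\begin{enumerate}
\item[(a)] every proper step $q\step{\alpha}q'$ satisfies $\val(q)\step{\alpha}\val(q')$, and there is no infinite sequence of administrative steps;
\item[(b)] directly after a proper step, all transitions of the value are available;
\item[(c)] all $\tau$-transitions of $\val(q)$ are always available at $q$, and all its transitions are if $\val(q)$ is narrow.
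\end{enumerate}
Relate each reachable configuration $q$ to the terms $Q\bbd\val(q)$. We check that this gives a divergence-preserving branching bisimulation.

By (a), $Q$ can match every step of $q$. Conversely, let $Q\step{\alpha}Q'$. If $\val(q)$ is wide, first use (c) to execute one of its inert transitions. By (b) and (c), we are then in either case at a configuration whose value $P$ is equivalent to $Q$, with all transitions of $P$ available. The term $P$ matches $Q\step{\alpha}Q'$ by a path $P\Rightarrow P''\step{(\alpha)}P'$, and by (b) the machine can follow that path.

An infinite $\tau$-path of configurations related to $Q$ contains infinitely many proper steps, by (a). It therefore yields an infinite inert path of terms equivalent to $Q$. So $Q$ reaches an equivalent term in one or more $\tau$-steps, as required. Conversely, an infinite $\tau$-path of terms related to $q$ implies, by Lemma~\ref{lem:bottom}, that $\val(q)$ has an inert transition. By (c), $q$ can execute it.
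\end{proof}

\begin{exa}
The theorem goes beyond finite RTMs even over a finite alphabet. Consider
\[
  (\nu g,l,p)\Bigl(\out{l}l\;\Big|\;\out{g}p\;\Big|\;{!g(p).\sa.(\nu q)}\bigl((l(u).\sd.\out{p}p+q(u).\sd.\out{p}p)\;|\;\out{g}q\bigr)\Bigr).
\]
Every reachable term has at most one $\sa$-transition and one $\sd$-transition, and no other visible transitions. So the theorem applies. After $\sa^n$, the term can choose silently between $n$ inequivalent terms, able to perform exactly $1,\dots,n$ actions $\sd$. It has no divergence. By \cite{LY15}, a divergence-free system with unbounded branching up to $\bbd$ is not simulated by any finite RTM up to $\bbd$.
\end{exa}

\subsection{Incomparability over three actions}

\begin{thm}\label{thm:incomparable}
Among the transition systems whose only visible actions are $\sa$, $\sbb$ and $\sd$:
\begin{enumerate}
\item there is one that is specified by a $\pi$-term but is not orbit-finitely executable up to $\bbd$;
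\item there is one that belongs to an orbit-finite RTM and is branching bisimilar to a $\pi$-term, but is not related by $\bbd$ to any $\pit$-term.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let
\[
  P=(\nu g,p)\Bigl(\out{g}p\;\Big|\;{!g(p).\sa.(\nu q)}\bigl(\sbb.\out{q}q\;\big|\;{!q(u).\sd.\out{p}p}\;\big|\;\out{g}q\bigr)\Bigr).
\]
Let $U$ have the states $(n,I,m)$ with $I\subseteq\{1,\dots,n\}$ and $m\ge0$, the initial state $(0,\emptyset,0)$, and the transitions
\begin{gather*}
  (n,I,m)\step{\sa}(n+1,I\cup\{n+1\},m),\qquad (n,I,m+1)\step{\sd}(n,I,m),\\
  (n,I,m)\step{\sbb}(n,I\setminus\{i\},m+i)\quad(i\in I).
\end{gather*}
Write $q_0$ for the initial $p$, and $q_i$ for the name created by the $i$th $\sa$. A reachable term consists of the generator, servers on $q_1,\dots,q_n$, components $\sbb.\out{q_i}q_i$ for $i$ in some set $I$, and tokens. A token is $\out{q_i}q_i$ or $\sd.\out{q_{i-1}}q_{i-1}$, and either form has weight $i$. Relate the term to $(n,I,m)$, where $m$ is the total weight. Each $\tau$-step preserves this triple and reduces the number of unguarded outputs on restricted channels. Visible steps are transitions of the triple, and a stable term has all of them. By Lemma~\ref{lem:rep} and the absence of divergence, $\T(P)\bbd U$.

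Put $u_n=(n,\{1,\dots,n\},0)$. Its only $\sa$-successor is $u_{n+1}$. Its $n$ $\sbb$-successors are pairwise inequivalent, since they allow different numbers of consecutive $\sd$'s.

Suppose that $\T(\M)\bbd U$. We confine $\M$ to a finite pool of names, as one does for register automata \cite{KF94}. Let every rule be supported by at most $k$ names. Choose a finite set $K$ with $|K|\ge k$ that contains $a,b,d$ and supports the initial control state. A \emph{$K$-configuration} is a configuration supported by $K$.

If a $K$-configuration has a transition labelled $\tau$ or $\sa$, then it has one with the same label to a $K$-configuration. Indeed, let $L$ be the least support of the rule used. Apply to the rule a permutation that fixes $L\cap K$ and maps $L\setminus K$ into $K\setminus L$. This preserves the source state, the scanned symbol and the label, and the new rule is supported by $K$.

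Since $U$ has no $\tau$-transitions, all reachable $\tau$-transitions of $\M$ are inert. By Lemma~\ref{lem:bottom}, they form no infinite path. So from a reachable $K$-configuration equivalent to $u_n$ we can reach a stable $K$-configuration $c_n\bbd u_n$. By Lemma~\ref{lem:bottom}, $c_n$ has an $\sa$-transition. Hence it has one to a $K$-configuration, which must be equivalent to $u_{n+1}$. By induction, $c_n$ exists for every $n$, and it has $n$ pairwise inequivalent $\sbb$-successors.

However, the rules form finitely many orbits under the permutations fixing $K$ pointwise. Two rules in the same orbit that apply to $c_n$ lead to configurations $c'$ and $\rho c'$, for such a permutation $\rho$. These are strongly bisimilar, because $\rho$ fixes $\sa$, $\sbb$ and $\sd$. So $n$ is bounded by the number of orbits, a contradiction.

(2) Let $\M$ have the tape alphabet $\N\cup\{\Box\}$, the initial control state $s$, and the following rules, for all names $y\neq z$:
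\begin{align*}
  s&\step{\sa[\Box/\Box]L}f_z,& f_z&\step{\tau[y/y]L}f_z,& f_z&\step{\tau[\Box/\Box]R}g_z,\\
  g_z&\step{\tau[y/y]R}g_z,& g_z&\step{\tau[\Box/z]R}s,& s&\step{\sbb[\Box/\Box]L}h_z,\\
  h_z&\step{\tau[y/y]L}h_z,& h_z&\step{\sd[z/z]L}h,& h&\step{\sd[y/y]L}h.
\end{align*}
In state $s$, the tape holds $n$ distinct names, and the head is just to their right. With $\sa$, the machine guesses a name. It appends the name if it is new, and deadlocks otherwise. With $\sbb$, it guesses a name and performs $\sd$ exactly $i$ times, where $i$ is the position of the name on the tape, or $0$ if it is absent. All silent computations are deterministic and finite. Hence $\T(\M)\bbd v_0$, where
\[
  v_n\step{\sa}v_{n+1},\qquad v_n\step{\sa}\nil\quad(n\ge1),\qquad v_n\step{\sbb}\sd^i.\nil\quad(0\le i\le n).
\]
These transitions form an effective test-free specification with parameters $a,b,d$. By Theorem~\ref{thm:pi}, $\T(\M)$ is branching bisimilar to a $\pi$-term.

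Suppose that $P_0\bbd v_0$ for a $\pit$-term $P_0$. Let $k$ bound the number of summands of the summations in $P_0$. The same bound holds in all reachable terms. We claim that any term obeying this bound either has at most $k$ $\sbb$-successors, or can perform $\sbb$ twice in succession. This follows by structural induction:
\begin{itemize}
\item A summation has at most $k$ $\sbb$-successors.
\item A restriction inherits the claim from its body.
\item If both sides of a parallel composition can perform $\sbb$, they can do so in succession. Otherwise the claim is inherited from one side.
\item If a replication can perform $\sbb$ once, it can do so twice.
\end{itemize}
By Lemma~\ref{lem:bottom}, $P_0$ reaches a bottom term equivalent to $v_k$, and this term has at least $k+1$ $\sbb$-successors. So it can perform $\sbb$ twice in succession, whereas $v_k$ cannot. This is a contradiction.
\end{proof}

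The term in (1) has bounded width, so the hypothesis of polynomial branching cannot be dropped from Theorem~\ref{thm:iff}. The machine in (2) is hygienic and, having no inputs, receptive. So Theorem~\ref{thm:machines} fails for $\bbd$ in both directions. Part (2) also yields the first half of the conjecture of \cite{LY21}, for a machine to which none of the obstacles of Section~\ref{sec:machines} applies.

\begin{cor}
Finite summations do not suffice to simulate orbit-finite RTMs up to $\bbd$, even with match and mismatch, and even for machines that a $\pi$-term simulates up to $\bb$.
\end{cor}

\section{Conclusions}\label{sec:concl}

Up to branching bisimilarity, we have characterised the behaviours of the $\pi$-calculus, both without and with match and mismatch. In the second case they are the hygienic behaviours of receptive orbit-finite RTMs. Infinite summations can therefore be avoided for exactly those machines whose behaviour is of this kind, and not for all machines. With divergence preservation, neither formalism simulates the other. So the equivalence in the executability theorem of Luttik and Yang cannot be refined to $\bbd$, or to any equivalence that respects traces and stable failures.

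Our description of the terms that are executable up to $\bbd$ is exact only under polynomial branching. Theorem~\ref{thm:incomparable} suggests that a general criterion has to account for the number of distinct names that a machine can be sure to have collected along a computation. We have not found such a criterion. We also leave open which transition systems the $\pi$-calculus specifies up to $\bbd$, and what the analogue of Theorem~\ref{thm:pi} is for the asynchronous calculus, in which an offered output cannot be withdrawn in the way our interpreter requires.

\end{document}
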